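\documentclass[twocolumn,letterpaper,aps,prc,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\prf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Exact Results for Strangeness Enhancement from Rope Hadronization at Any String Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strange hadrons become more abundant relative to pions as the multiplicity of a p$-$p collision grows. Event generators reproduce this with colour ropes, and find that the enhancement depends on multiplicity but hardly on beam energy. Here these properties are studied analytically for ropes made of a Poisson number of randomly coloured strings, with exact SU(3) colour. The mean number of strands $\bar n$ and the mean effective tension are obtained in closed form. The strange quark fraction, and the quark-counting ratios of strange hadrons to pions, are proved to increase strictly with the string density and with the strand multiplicity. At fixed strand multiplicity the mean tension lies in a sharp window narrower than $4.8\%$, whatever the distribution of densities and hence whatever the collision energy. The enhancement has no plateau. For sequential breaking the $s/u$ ratio approaches unity only as $\ln\bar n/\bar n$, with a coefficient that is computed exactly.
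\end{abstract}

\maketitle

\section{Introduction}

The ALICE experiment has observed that the ratios of strange hadrons to pions rise with multiplicity in p$-$p collisions \cite{nature}. At a given multiplicity they show no dependence on the collision energy \cite{alice26}. Such an enhancement was first proposed as a signal of a quark-gluon plasma \cite{rafelski}. It also arises without a plasma if overlapping strings fuse into colour ropes \cite{biro,rope}.

Nayak, Pal and Dash \cite{npd} simulated ropes with PYTHIA~8 at 7 and 13 TeV. They found that the spectra harden, that strangeness rises with multiplicity, that the two energies give nearly the same enhancement, and that the rise appears to saturate. Later simulations extended ropes to nuclear collisions, where saturation was not found \cite{bcgl}, and to lower energies \cite{smash}. The related closepacking model has been tuned to LHC data \cite{close}. Most recently, Bierlich has added a phenomenological saturation of the breakup force \cite{bierlich26}. These findings are numerical and refer to particular tunes.

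On the analytic side, the distribution of colour multiplets and its Gaussian limit are known \cite{kuperberg,jeon,poly}. The Gaussian limit does not apply to the few overlapping strings of a p$-$p collision. Even the mean number of strands in a rope has been evaluated numerically \cite{rope}.

In this work, each of the four findings of Ref.~\cite{npd} is replaced by a theorem about the underlying rope model. The first three hold at every string density and need no tuning, and the fourth gives the exact law of approach to saturation. The main new tool is a monotone likelihood ratio property of the multiplet distribution. To our knowledge, this property and the four theorems have not been obtained before. No simulation or fit to data is made.

\section{Rope Hadronization}

Consider a transverse cell crossed by a Poisson number $N$ of parallel strings, with mean $t$. We call $t$ the density. Each string is a triplet or an antitriplet with equal probability, and the colours are uncorrelated. The strings combine into a multiplet $\{p,q\}$ with $n=p+q$ strands. With $a=p+1$ and $b=q+1$, its dimension is $d_{pq}=ab(a+b)/2$. Its tension, in units of that of one string, is
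\begin{equation}
C=\tfrac14(p^2+pq+q^2+3p+3q).
\end{equation}
Each strand fragments as a string whose tension is enhanced by a factor $h$. We treat two rules for $h$.

\emph{Rule S.} The strands break one at a time, in uniformly random order, and $h$ is the tension released \cite{rope}. The step $\{p,q\}\to\{p-1,q\}$ has $h=(2p+q+2)/4$, and likewise with $p\leftrightarrow q$.

\emph{Rule E.} The strands share the tension equally, $h=C/n$. This is the starting point of closepacking \cite{close}.

Tunnelling changes the vacuum strangeness suppression $\rho<1$ to $\tilde\rho=\rho^{1/h}$. It also multiplies the $\langle p_T^2\rangle$ of the produced quarks by $h$ \cite{rope}.

For a function $f(h)$, let $F(p,q)$ be its expected average over the strands of one rope. We study
\begin{equation}
\bar f(n,t)=\E[F\,|\,n],\qquad
\langle f\rangle_t=\frac{\E[nF]}{\bar n(t)},
\end{equation}
where $\bar n(t)=\E[n]$. The first is the average at fixed strand multiplicity. The second is the average over all strands at fixed density.

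We call a smooth, polynomially bounded $f$ on $h\ge1$ \emph{admissible} if $f'>0$ and $h^4f'$ is non-decreasing. The second condition is needed only for rule S. Examples are $h$ and the tunnelling factors $e^{-\mu/h}$ with $\mu>0$. Products of positive admissible functions are admissible.

The quark-counting weight of a hadron with $k$ strange constituents out of $\ell$ is
\begin{equation}
W_{k\ell}=e^{-\mu/h}\frac{\tilde\rho^{\,k}}{(2+\tilde\rho)^\ell},\qquad 1\le k\le\ell\le3,
\label{W}
\end{equation}
where $\mu\ge0$ allows for diquark suppression. These weights are admissible. It suffices to take $\mu=0$, for which $W'_{k\ell}>0$. With $\xi=-\ln\tilde\rho$,
\[
\frac{d\ln(h^4W'_{k\ell})}{d\ln h}
=2+k\xi-\frac{(\ell+1)\xi\tilde\rho}{2+\tilde\rho}
-\frac{(\ell-k)\xi\tilde\rho}{2k-(\ell-k)\tilde\rho}.
\]
The two subtracted terms are at most $2/e$ and $1$, so the sum is positive. For the pion weight $W_\pi=(2+\tilde\rho)^{-2}$, the logarithmic derivative of $h^4|W_\pi'|$ is $2+\xi-3\xi\tilde\rho/(2+\tilde\rho)>0$. Hence $-W_\pi$ is admissible.

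The strange quark fraction $P_s=\tilde\rho/(2+\tilde\rho)$ is the case $k=\ell=1$, $\mu=0$. The $s/u$ ratio is $\lambda_s=2\langle P_s\rangle/(1-\langle P_s\rangle)$.

\section{Multiplet Distribution and Analysis}

Put $\sigma=t/6$. The ensemble average of the normalized character $\chi_{pq}(U)/d_{pq}$ is $\exp[\sigma(\mathrm{tr}\,U+\mathrm{tr}\,U^\dagger)-t]$. Let $z_i$ be the eigenvalues of $U$, with $z_1z_2z_3=1$. For $x\in\mathbb Z^3$, let $K(x)$ be the coefficient of $z^x$ in
\begin{equation}
\prod_{i<j}(z_i-z_j)\,\exp\Big[\sigma\sum_i(z_i+z_i^{-1})\Big].
\label{gen}
\end{equation}
It is antisymmetric and depends only on differences of the $x_i$. By Weyl's character formula, the probability of the multiplet is
\begin{equation}
P_t(p,q)=e^{-t}d_{pq}K(x),
\end{equation}
where $x_1-x_2=a$ and $x_2-x_3=b$. It is symmetric in $p$ and $q$.

Equivalently, $K=\sum_N\nu_N\sigma^N/N!$, where $\nu_N$ is the multiplicity of $\{p,q\}$ in $(3\oplus\bar3)^{\otimes N}$. This vanishes for $N<n$ and equals $\binom np$ for $N=n$. The function $G=\sigma\partial_\sigma\ln K$ is therefore the mean number of strings given the multiplet, and
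\begin{equation}
t\,\partial_t\ln P_t=G-t,\qquad G\ge n.
\label{score}
\end{equation}

Two standard facts are used below.

(A) A function $H\ge0$ is log-supermodular if $H(x)H(x')\le H(x\wedge x')H(x\vee x')$. Log-concave functions of a difference $x_i-x_j$ have this property. So do products and marginal sums of functions that have it \cite{kr}.

(B) A totally non-negative (TN) matrix, one with no negative minor, does not increase the number of sign changes of a sequence. Non-negative bidiagonal matrices, the Pascal matrix and products of TN matrices are TN. A tridiagonal TN matrix stays TN when the identity is added \cite{karlin}.

\stm{Lemma 1.} \emph{The law of $p$ given $n$ increases stochastically with $n$, also after weighting by $p$. The unweighted laws for $n$ and $n+1$ can be coupled so that either $p$ or $q$ increases by one.}

\prf The argument uses the non-intersecting paths of Ref.~\cite{km}. The exponential in Eq.~(\ref{gen}) is a limit of products of factors $\prod_i(1+\epsilon z_i^{\pm1})$. Each factor acts as
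\[
K(x)\mapsto\sum_{x'}K(x')\prod_i\vartheta\big(\pm(x_i-x_i')\big),
\]
where $\vartheta(0)=1$, $\vartheta(1)=\epsilon$, and $\vartheta=0$ otherwise.

If $x_1>x_2>x_3$, every contributing $x'$ is weakly decreasing, and $K(x')=0$ when two entries agree. So the restriction of $K$ to $x_1>x_2>x_3$ obeys the same recursion, followed by multiplication with the indicator of that region. It starts as the indicator of $a=b=1$. By (A), it is log-supermodular.

Setting $x_1=0$ shows that $P_t$ is log-supermodular in $(p,n)$, since $d_{pq}$ is too. This gives the first claim, which by symmetry also holds for $q=n-p$. In the quantile coupling, neither $p$ nor $q$ then decreases. \eop

\stm{Lemma 2.} \emph{For every $t>0$, $G$ is non-decreasing in $p$, in $q$, and in $|p-q|$ at fixed $n$.}

\prf Write $z_{1,2}=e^{i(\omega\pm\theta)}$, $z_3=e^{-2i\omega}$ and $w=2\cos\omega$. Then $z^x=e^{i(D\theta+Y\omega)}$, with $D=x_1-x_2$ and $Y=x_1+x_2-2x_3$. Equation~(\ref{gen}) becomes
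\begin{equation}
2i\sin\theta\,(w^3-3w-2\cos\theta)\,e^{\sigma(w^2-2)+2\sigma w\cos\theta}.
\label{gen2}
\end{equation}
Fix $D\ge1$ and consider $Y\ge0$ with $Y\equiv D \pmod 2$. There are three ranges.
\begin{itemize}
\item For $Y>D$, $K>0$ and $(a,b)=(D,\frac{Y-D}2)$.
\item For $Y=D$, $K=0$.
\item For $Y<D$, $K<0$ and $(a,b)=(\frac{D+Y}2,\frac{D-Y}2)$.
\end{itemize}
By the symmetry $p\leftrightarrow q$, it suffices to show that $G$ is non-decreasing in $Y$ within the first range and within the last.

\emph{Step 1: a series for fixed $D$.} The coefficient of $e^{iD\theta}$ in Eq.~(\ref{gen2}) is
\begin{align}
&\frac D\sigma e^{\sigma(w^2-2)}\big(w^3-3w-\sigma^{-1}\partial_w\big)\frac{I_D(2\sigma w)}{w}\nonumber\\
&\quad=D\sigma^{D-5}e^{\sigma(w^2-2)}\sum_{j\ge0}\frac{\sigma^{2j}R_j}{j!\,(j+D)!}\,w^{D+2j-2}.
\label{row}
\end{align}
Here $I_D$ is the modified Bessel function, $X_j=j(j+D)$, and
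\[
R_j=X_jX_{j-1}-3\sigma^2X_j-\sigma^3(2j+D-1).
\]
For real $c'$, put $S(Y)=(\sigma\partial_\sigma-c')K$. Its generating function is Eq.~(\ref{row}) with $R_j$ replaced by
\[
M_j=X_jR_{j-1}/\sigma+(2j-c)R_j+\sigma\partial_\sigma R_j,
\]
where $c=c'-D+5+2\sigma$. Explicitly,
\begin{align}
M_j={}&X_jX_{j-1}\big(X_{j-2}/\sigma+2j-c-3\sigma\big)\nonumber\\
&-\sigma^2X_j(8j+D+3-3c)\nonumber\\
&-\sigma^3(2j+3-c)(2j+D-1).
\label{M}
\end{align}

\emph{Step 2: $M_j$ has at most two sign changes.} Suppose $c\le3$. Then $M_0\le0$ and $M_1<0$. For $j\ge2$, divide Eq.~(\ref{M}) by $X_jX_{j-1}$. The first term increases with $j$, and the two subtracted terms are positive and decreasing. So there is one sign change.

Suppose $c>3$. Define $e_0=1$ and $e_{k+1}=(j-r_k)e_k$, with nodes $(r_k)=(0,-D,1,1-D,2,2-D)$. Then $M_j=\sum_{k=0}^6\alpha_ke_k$, with
\begin{gather*}
\alpha_0=\sigma^3(c-3)(D-1),\quad \alpha_1=2\sigma^3(c+D-2),\\
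\alpha_2=\sigma^2(3c-D-11-4\sigma),\quad \alpha_3=-8\sigma^2,\\
\alpha_4=4-c-3\sigma,\quad\alpha_5=2,\quad\alpha_6=1/\sigma .
\end{gather*}
This list has two sign changes, whatever the signs of $\alpha_2$ and $\alpha_4$.

Exchanging adjacent nodes $r_k\le r_{k+1}$ only replaces $\alpha_k$ by $\alpha_k+(r_{k+1}-r_k)\alpha_{k+1}$, which is a TN operation. Append the nodes $3,4,5$, and move $1,\dots,5$ forward by such exchanges. This expands $M_j$ in the binomials $\binom jk$, with at most two sign changes among the coefficients. Fact (B) for the Pascal matrix completes the step.

\emph{Step 3: $S(Y)$ has at most two sign changes.} On the Fourier coefficients with $Y\ge0$ of an even function, multiplication by $w$ is a non-negative bidiagonal matrix. So multiplication by $w^2$ is a tridiagonal TN matrix $J$, and $e^{\sigma J}=\lim_m(1+\sigma J/m)^m$ is TN.

Let $\delta$ be the first unit row vector, which represents $1$ or $w$ according to the parity of $D$. The matrix $T$ with rows $\delta J^j$ satisfies
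\[
T=(1\oplus T)\begin{pmatrix}\delta\\ J\end{pmatrix},
\]
so it is TN by induction on the number of rows. The map from $(M_j)$ to $S(Y)$ consists of positive factors, a set of rows of $T$, and $e^{\sigma J}$. (For $D=1$ the term in $w^{-1}$ is absent, since $M_0=0$.) Fact (B) gives the claim.

All entries of this map are strictly positive. A small change of one non-zero $M_j$ can therefore move $S(D)=0$ in either direction, without altering any sign of $M$. So the bound still holds if $S(D)$ is counted as negative.

\emph{Step 4.} Suppose that $Y_1<Y_2$ lie in the same range and $G(Y_1)>c'>G(Y_2)$. We have $S=(G-c')K$ there, and $S>0$ at large $Y$ because $G\ge n$. In the range $Y<D$, the signs at $Y_1,Y_2,D,\infty$ are $-,+,-,+$. In the range $Y>D$, the signs at $D,Y_1,Y_2,\infty$ are $-,+,-,+$. Either case contradicts Step 3. \eop

\stm{Lemma 3.} \emph{For admissible $f$ and either rule, $F$ is non-decreasing in $|p-q|$ at fixed $n$, and $\bar f(n,t)$ increases strictly with $n$.}

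\prf For rule E, $4h=n+3-pq/n$ increases with $|p-q|$ at fixed $n$. Raising $q$ by one raises it by $1-p^2/[n(n+1)]>0$, and similarly for $p$. Lemma 1 then gives the second claim.

For rule S, consider the moment when $k$ strands remain, $j$ of them of type $p$. The expected value of $f$ at the next break is $\psi(j)/k$, where
\[
\psi(j)=j\,g(j)+(k-j)\,g(k-j)
\]
and $g(j)=f\big(\tfrac14(k+j+2)\big)$. For $k\ge2$ and $0\le j\le k$ we have $j/8<h/4$. Since $f'>0$ and $f'+hf''/4\ge0$,
\[
(jg)''=\tfrac12\big(f'+jf''/8\big)\ge0 .
\]
So $\psi$ is convex on the integers, trivially also for $k=1$.

The survivors form a random $k$-subset of the strands. Let $\varepsilon_1,\varepsilon_2$ indicate the survival of two given strands whose type is being changed, and let $j_0$ count the other survivors of type $p$. By exchangeability, the second difference of $\E\psi(j)$ in $p$ at fixed $n$ is
\[
\E\big[\varepsilon_1\varepsilon_2\{\psi(j_0+2)-2\psi(j_0+1)+\psi(j_0)\}\big]\ge0.
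\]
Averaging over $k$, $F(p,n-p)$ is convex and symmetric in $p$. This proves the first claim.

For the second, tag a random strand. By symmetry it may be taken to be of type $p$, which weights the law of the rope by $p$. Give the strands independent uniform breaking times. When the tagged strand breaks, each of the others survives with a probability $s$ that is uniform on $[0,1]$, and
\begin{equation}
4h=4+2B_{p-1}+B_q .
\label{tag}
\end{equation}
Here $B_{p-1}$ and $B_q$ are independent binomial variables with success probability $s$. By Lemma 1, passing from $n$ to $n+1$ adds a strand without reducing $p$. In the resulting coupling $h$ never decreases, and it increases with positive probability. \eop

\section{Results and Comparison to Earlier Findings}

The first finding of Ref.~\cite{npd} is the hardening of the spectra. The tunnelling contribution to the quark $\langle p_T^2\rangle$ is proportional to $\langle h\rangle_t$, which can be found exactly.

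\stm{Theorem 1.} \emph{For rule E, and for sequential breaking in any order, $\langle h\rangle_t=t/\bar n(t)$, where}
\begin{equation}
\bar n(t)=\frac{e^{-2t/3}}4\Big[(9t+8)I_0\big(\tfrac{2t}3\big)+(9t+1)I_1\big(\tfrac{2t}3\big)\Big]-2 .
\label{nbar}
\end{equation}

\prf The values of $h$ in a rope add up to $C$. The cross terms in the Casimir operator vanish for uncorrelated colours, so $\E[C]=t$.

To find $\bar n$, apply the linear functional
\[
e^{i(D\theta+Y\omega)}\mapsto D|D|(Y^2-D^2)
\]
to Weyl's formula,
\[
2i\sin\theta\,(2\cos3\omega-2\cos\theta)\,\chi_{pq}=\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,z^{\pi x}.
\]
Since $D(Y^2-D^2)=4\prod_{i<j}(x_i-x_j)$, the right side gives $8d_{pq}\cdot2[a+b+(a+b)]=32d_{pq}(n+2)$.

On the left, a state of weight $e^{i(u\theta+y\omega)}$ contributes $\Gamma(u)+\Gamma(-u)$, where
\begin{align*}
\Gamma(u)={}&2(u+1)|u+1|\,[y^2+9-(u+1)^2]\\
&-(u+2)|u+2|\,[y^2-(u+2)^2].
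\end{align*}
This sum is $120|u|$ for $|u|\ge2$, $122-2y^2$ for $|u|=1$, and $64-4y^2$ for $u=0$. Averaging over the states of the multiplet gives
\begin{equation}
n+2=\tfrac1{16}\big\langle60|u|+(1-y^2)\delta_{|u|,1}+(32-2y^2)\delta_{u,0}\big\rangle .
\label{id}
\end{equation}

In the ensemble, $(u,y)$ is a sum of independent steps $\pm(1,1)$, $\pm(1,-1)$ and $\pm(0,2)$. Put $\tau=2t/3$ and $A_k=e^{-\tau}I_k(\tau)$. The number $N'$ of steps that change $u$ is Poisson with mean $\tau$. Given $N'$ and $u$, the mean of $y^2$ is $N'+2\tau$. Hence
\begin{gather*}
\mathrm{Prob}(u=k)=A_k,\qquad \E|u|=\tau(A_0+A_1),\\
\E[y^2\delta_{u,k}]=\tau e^{-\tau}I_k'(\tau)+2\tau A_k .
\end{gather*}
Using $I_0'=I_1$ and $I_1'=I_0-I_1/\tau$ in Eq.~(\ref{id}) gives
\[
8(\bar n+2)=(27\tau+16)A_0+(27\tau+2)A_1,
\]
which is Eq.~(\ref{nbar}). \eop

The limits are $\bar n=t-5t^2/36+O(t^3)$ and
\begin{equation}
\bar n=\tfrac94\sqrt{3t/\pi}-2+O(t^{-1/2}).
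\label{asym}
\end{equation}
The ratio $\bar n/t$ is the exact SU(3) counterpart of the colour reduction factor of string percolation \cite{perc}.

Differentiating Eq.~(\ref{nbar}) and removing the Poisson average gives the mean $\bar n_N$ for exactly $N$ strings. Starting from $\bar n_0=0$, the increment $\bar n_{N+1}-\bar n_N$ is
\[
\int_0^\pi\!\frac{d\theta}{12\pi}\,(11+14\cos\theta+2\cos^2\theta)\Big(\frac{1+2\cos\theta}3\Big)^N .
\]
This is the curve obtained numerically in Fig.~3 of Ref.~\cite{rope}. Its first values are $1$, $31/18$ and $251/108$. They agree with the direct decomposition of one, two and three charges.

The second finding is the rise of strangeness with multiplicity.

\stm{Theorem 2.} \emph{Let $f$ be admissible, and take either rule.}
\begin{enumerate}
\item[(i)] \emph{$\bar f(n,t)$ is non-decreasing in $t$.}
\item[(ii)] \emph{$d\langle f\rangle_t/dt>0$ for all $t>0$.}
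\item[(iii)] \emph{If $t$ itself fluctuates, with any distribution, $\E[F|n]$ increases strictly with $n$.}
\end{enumerate}

\prf By Eq.~(\ref{score}), $t\,\partial_t\bar f=\Cov(F,G\,|\,n)$. At fixed $n$, both $F$ and $G$ are non-decreasing in $|p-q|$, by Lemmas 2 and 3. Their covariance is therefore non-negative, which proves (i).

Lemmas 1 and 2 show that $\bar G(n)=\E[G|n]$ is non-decreasing in $n$. It is also unbounded. Under the strand-weighted law, proportional to $nP_t$,
\[
t\frac{d\langle f\rangle_t}{dt}=\E\big[\Cov(F,G\,|\,n)\big]+\Cov\big(\bar f(n,t),\bar G(n)\big).
\]
The first term is non-negative. The second is positive by Lemma 3. This proves (ii).

Finally, the marginal law of $n$ satisfies
\[
t\,\partial_t\ln\frac{P_t(n+1)}{P_t(n)}=\bar G(n+1)-\bar G(n)\ge0 .
\]
So the law of $t$ given $n$ increases stochastically with $n$. Together with (i) and Lemma 3, this proves (iii). \eop

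Applied to $P_s$, the theorem shows that $\lambda_s$ rises strictly. Applied to $W_{k\ell}$ and $-W_\pi$, it shows the same for the quark-counting ratios $K/\pi$, $\phi/\pi$, $\Lambda/\pi$, $\Xi/\pi$ and $\Omega/\pi$. This holds for every $\rho<1$ and $\mu\ge0$. The same covariance argument gives $d\bar n/dt>0$, so the ratios also rise as functions of the mean multiplicity.

Theorem 2 survives a simple form of colour reconnection. Multiply $P_t$ by $\eta(n)e^{-\beta C}$ and renormalize, where $\beta\ge0$ and $\eta$ is positive and bounded. This factor is symmetric in $p$ and $q$, and log-supermodular in $(p,n)$. It changes Eq.~(\ref{score}) only by a function of $t$. The proofs therefore apply unchanged.

The PYTHIA algorithm described in Ref.~\cite{bcgl} uses a third rule. A walk starts at $\{1,0\}$ and adds one overlapping string at a time. The allowed multiplets are weighted by their dimensions, $p=0$ is forbidden, and finally $h=(2p+q+2)/4$. The rise can be proved for this rule too.

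\stm{Proposition.} \emph{Let triplets and antitriplets be added at equal Poisson rates, with total mean $t$. Then $\E f(h)$ is non-decreasing in $t$ for every non-decreasing $f$.}

\prf The walk starts at the least state in the componentwise order on $(a,b)$. So it suffices to show that its evolution preserves this order, and this need only be checked for neighbouring states. Let $U$ and $V$ be the rates of raising and lowering $b$.

Take the states $(a,b)$ and $(a+1,b)$. Pair each jump of the first that raises $b$ with such a jump of the second. Pair each jump of the second that lowers $b$ with such a jump of the first. Let all other jumps occur singly. This preserves the order, and it is possible if $U$ increases and $V$ decreases with $a$. The states $(a,b)$ and $(a,b+1)$ require the same conditions with $a\leftrightarrow b$.

For $a\ge3$ the constraint is inactive, and
\[
U,V=\frac{b\pm1}{3b}\Big(2\mp\frac b{a(a+b)}\Big).
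\]
These rates and their mirror images satisfy the conditions. For $a=2$,
\begin{align*}
U&=\frac{2(b+1)(b+3)}{b(5b+11)}\le\frac{(b+1)(5b+18)}{9b(b+3)}=U|_{a=3},\\
V&=\frac{b-1}b\Big[\frac{2b(b+1)}{(5b-1)(b+2)}+\frac{3(b+2)}{5b+11}\Big].
\end{align*}
The bracket is at least $\frac13+\frac12$, whereas $V|_{a=3}\le\frac79(b-1)/b$. At $a=2$ the rate of lowering $a$ is zero. The rate of raising it is
\[
\frac65-\frac{12(7r-5)}{5r(25r-11)},\qquad r=b(b+2)\ge3,
\]
which increases with $b$. \eop

The third finding is the agreement between 7 and 13 TeV. In the model, the beam energy and the collision system enter only through the distribution of $t$. Their effect at fixed strand multiplicity can be bounded sharply.

\stm{Theorem 3.} \emph{For admissible $f$, either rule and any distribution of $t$,}
\begin{equation}
f_-(n)\le\E[F|n]\le f_+(n).
\label{window}
\end{equation}
\emph{Here $f_-$ and $f_+$ are the averages of $F(p,n-p)$ with weights $\binom np ab$ and $a^2b^2$, respectively. Neither bound can be improved. For the tension,}
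\begin{align}
h_-(n)&=\frac{3n+13}{16}-\frac{n-1}{8(n^2+3n+4)},\\
h_+(n)&=\frac{n+4}{56}\Big(11+\frac2{n^2+4n+5}\Big),
\end{align}
\emph{and $h_+/h_-<22/21$ for all $n\ge1$.}

\prf By Theorem 2(i), the extremes of $\bar f(n,t)$ are its limits at $t\to0$ and $t\to\infty$. For $t\to0$, $K\simeq\binom np\sigma^n/n!$. For $t\to\infty$, the group integral
\[
K=\int dU\,\chi_{pq}^*(U)\,e^{2\sigma\mathrm{Re\,tr}\,U}
\]
concentrates at $U=1$, so that $K\propto d_{pq}$ asymptotically. These limits give the two sets of weights.

For $f=h$, both rules have $4F=n+3-pq/n$, and $ab=pq+n+1$. The binomial distribution has
\[
\E[pq]=\tfrac14n(n-1),\quad \E[p^2q^2]=\tfrac1{16}n(n-1)(n^2-n+2),
\]
which gives $h_-$. With $v=n+2$, the sums over $a+b=v$ are
\begin{align*}
\textstyle\sum a^2b^2&=v(v^4-1)/30,\\
\textstyle\sum a^3b^3&=v(v^2-1)(3v^4+3v^2+10)/420,
\end{align*}
which gives $h_+$. Finally, $\frac{22}{21}h_--h_+\ge\frac{11}{168}-\frac{11}{840}-\frac1{56}>0$. \eop

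\begin{table}[b]
\begin{tabular}{ccccc}
\hline
$n$ & $h_-$ & $h_+$ & $\lambda_s^-$ & $\lambda_s^+$\\
\hline\hline
1 & 1 & 1 & 0.217 & 0.217\\
2 & 1.179 & 1.191 & 0.269 & 0.272\\
3 & 1.364 & 1.385 & 0.315 & 0.319\\
4 & 1.551 & 1.579 & 0.355 & 0.360\\
5 & 1.739 & 1.774 & 0.389 & 0.395\\
6 & 1.927 & 1.970 & 0.420 & 0.426\\
\hline
\end{tabular}
\caption{\label{tab}The finite sums in Eq.~(\ref{window}) for the mean tension and the $s/u$ ratio of a rope with $n$ strands. The latter uses rule S and the Monash value $\rho=0.217$ \cite{monash}.}
\end{table}

Table~\ref{tab} shows how narrow the window is. From one strand to six, the $s/u$ ratio almost doubles. At each of these multiplicities, no change of energy or system can move it by more than $1.5\%$. Any larger energy dependence at fixed $dN_{ch}/d\eta$ must, within the model, come from how the multiplicity is shared among the ropes.

The fourth finding is the apparent saturation. Theorem 2 excludes a plateau at finite density, in agreement with the simulations of Ref.~\cite{bcgl}. The approach to flavour symmetry is as follows.

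\stm{Theorem 4.} \emph{Under rule S, let $f$ be bounded with $f=f_\infty-A/h+O(h^{-2})$. As $t\to\infty$,}
\begin{equation}
f_\infty-\langle f\rangle_t=\big(\gamma A+o(1)\big)\frac{\ln\bar n}{\bar n},
\end{equation}
\emph{where $\gamma=4-\frac{\sqrt3}\pi(8\ln2-3)\approx2.597$. In particular, $1-\lambda_s\sim\gamma\ln(1/\rho)\,\ln\bar n/\bar n$.}

\prf When $k$ strands remain, $4h\ge k+3$. The sum of $h^{-2}$ over a rope is therefore bounded, and it contributes $O(1/\bar n)$.

In Eq.~(\ref{tag}), $Z=2B_{p-1}+B_q$ has mean $sm$, where $m=2p+q-2$. It is a sum of independent terms $Z_i\le2$, and conditioning on $Z_i\ne0$ gives
\[
\E\frac{Z_i}{Z+2}\ge\E[Z_i]\;\E\frac1{Z+4}.
\]
Summing over $i$ yields the upper bound below, and Jensen's inequality yields the lower one:
\[
\frac1{4+sm}\le\E\frac1{4+Z}\le\frac1{2+sm}.
\]
Now integrate over $s$. For $m\ge1$, the expected sum of $1/h$ over the strands of type $p$ is $(4p/m)\ln m+O(1)$, uniformly in $p$ and $q$.

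We next use the known Gaussian limit \cite{kuperberg,jeon}. The pair $(p,q)/\sqrt t$ converges in law to the density proportional to $[pq(p+q)]^2e^{-(p^2+pq+q^2)}$. The Poisson case follows in the same way as the fixed-$N$ case. At $U=e^{iH/\sqrt t}$, the averaged normalized character tends to a Gaussian in $H$. By Kirillov's formula it is asymptotically the Fourier transform of the averaged orbit measure, and Weyl's integration formula supplies the squared prefactor.

Thus $\ln m/\ln\bar n\to1$ in probability. The convergence also holds in the mean, because $\E[m]=O(\sqrt t)$ and $\bar n$ is of order $\sqrt t$ by Eq.~(\ref{asym}).

Put $p:q=\sin(\frac\pi3-\theta):\sin\theta$. The limiting density of $\theta$ on $[0,\frac\pi3]$ is $\frac6\pi\sin^23\theta$, and $4p/m\to2-\frac2{\sqrt3}\tan\theta$. Adding the two strand types gives
\[
\gamma=4-\frac{24}{\sqrt3\,\pi}\int_0^{\pi/3}\!\tan\theta\,\sin^23\theta\,d\theta .
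\]
The integral equals $\ln2-\frac38$. The statement on $\lambda_s$ follows from $P_s=\frac13-\frac{2}{9h}\ln\frac1\rho+O(h^{-2})$. \eop

The logarithm comes from the last strands of each rope, which break at low tension however dense the system is. The model thus levels off only near $\lambda_s=1$, far above the values in Table~\ref{tab}. An earlier plateau needs another ingredient. One possibility is a density that stops growing with multiplicity, as happens when minijets supply the extra particles \cite{bcgl}. Another is screening by background colour correlations \cite{bierlich26}.

\section{Summary}

Four properties of rope hadronization that were known from simulation have been given exact form. The mean tension is $t/\bar n(t)$, with $\bar n$ given by Eq.~(\ref{nbar}). Strangeness rises strictly with density and with strand multiplicity, for any vacuum suppression factor. At fixed strand multiplicity, the collision energy can change the mean tension by less than $4.8\%$, and the bounds are sharp. For sequential breaking, flavour symmetry is approached only as $\ln\bar n/\bar n$.

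These results concern parallel strings in a common cell, and primary hadrons described by quark counting. Jets, decays, junction fragmentation and the kinematics of colour reconnection are not included. The results therefore do not provide a new fit to the ALICE data. They identify which features of such fits follow from the colour algebra, and they give exact benchmarks for generator implementations.

\end{document}
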